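\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Products of conjugates of a unitary near the identity}
\author{Claude}
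\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of conjugates of a unitary $u$ and of its inverse that are needed to write another unitary $v$. In $PU(n)$ we determine this number for all pairs $(u,v)$, up to a factor independent of $n$, by two conditions on logarithms: one on scale and one on centering. It follows that the covering number of a conjugacy class is comparable to the reciprocal of its trace norm distance from the identity, uniformly over all compact simple Lie groups. We prove the same for II$_1$ factors. This removes the logarithmic factor from theorems of Dowerk and Thom. We also describe all normal subgroups of ultraproducts of the groups $PU(n)$. Scale and centering play a similar role in the small time limit theorems of Arizmendi and Hasebe for free L\'evy processes.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

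This article is about how quickly a conjugacy class generates a unitary group. For elements $u,v$ of a group $G$, let $\|v\|_u$ be the least number of conjugates of $u$ and $u^{-1}$ whose product is $v$, and let
\[
\cn(u)=\sup_{v\in G}\|v\|_u
\]
be the \emph{covering number} of $u$. For finite non-abelian simple groups, Liebeck and Shalev \cite{LS01} proved that $\cn(u)$ is comparable, with absolute constants, to the lower bound obtained by counting. For compact Lie groups the dimension of a class cannot play this role, since a class of maximal dimension may lie arbitrarily close to the identity. Metric estimates for such groups were given by Nikolov and Segal \cite{NS12} and by Stolz and Thom \cite{ST14}.

The first question is the order of magnitude of $\cn(u)$ in the projective unitary group of a finite factor. The natural parameter is
\[
\ell(u)=\inf_{\lambda\in\T}\|u-\lambda\|_1,
\]
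where the trace is normalized, and the bound $\cn(u)\geq1/\ell(u)$ is immediate. The best upper bounds that we know of are due to Dowerk and Thom \cite{DT19}:
\begin{equation}\label{DT}
\cn(u)\leq \frac{C\log n}{\ell(u)}\quad\text{in }PU(n),\qquad
\cn(u)\leq \frac{C(1+|\log\ell(u)|)}{\ell(u)}\quad\text{in a II$_1$ factor.}
\end{equation}
Their work leaves open whether the logarithms are needed, that is, whether the theorem of Liebeck and Shalev has an exact counterpart for unitary groups.

The second question is finer: what is $\|v\|_u$ for a given pair in $PU(n)$? For a fixed number of factors, the inequalities of Agnihotri and Woodward \cite{AW98} and Belkale \cite{Bel01} decide whether a factorization exists. They are indexed by Gromov--Witten invariants, however, and do not readily give estimates that are uniform in $n$. The uniform estimates in \cite{DT19} compare the operator norm size of $v$ with a single singular value of $u$, and they are one-sided.

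The third question is the qualitative form of the second: what are the normal subgroups of an ultraproduct of the groups $PU(n)$? It is stated in \cite{ST14} that they form a distributive lattice. Errors in the part of that paper concerning unbounded rank were later pointed out in \cite{DT19} and, for finite classical groups, in \cite{ScT}. We know of no earlier complete description.

Our approach has a parallel in a paper of Arizmendi and Hasebe \cite{AH17}. They study a unitary free L\'evy process $U_t$ at small time through the quantities
\begin{equation}\label{AH}
b(t)(U_t)^{a(t)},
\end{equation}
where $a(t)$ is a large integer and $b(t)\in\T$. The process is lifted through the exponential map to an additive one. There the power becomes a dilation and $b(t)$ becomes a centering, and the additive result is wrapped back onto the circle. At index $1$ the centering of a skewed law exceeds its scale by a logarithm. This is the origin of the factor $t^r$ in their convergence to the Dykema--Haagerup distribution \cite[Section 4.2]{AH17}.

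We work with arbitrary conjugates in place of free increments. The logarithm at index $1$ turns out to be the one lost in \eqref{DT}. A symmetric law of Cauchy type needs no centering, but its positive and negative halves need large centerings of opposite signs. By multiplying conjugates of the two halves separately, one moves away from the scalars faster than by taking powers.

\subsection{Main results}

We answer the three questions as follows.
\begin{enumerate}[\rm(1)]
\item\label{M1} For all non-scalar $u,v\in U(n)$, the number $\|v\|_u$ is comparable, with absolute constants, to the least $k$ for which $v$ has a logarithm with eigenvalue function $y$ satisfying
\[
\int_{ka}^b|y|\leq k\int_a^b|x|,\qquad
\left|\int_0^by-m\int_0^bx\right|\leq k\int_{b/k}^b|x|
\]
for some integer $|m|\leq k$ and all $0\leq ka\leq b\leq n$. Here $x$ is the eigenvalue function of a suitably centered logarithm of $u$ (Theorem \ref{main}).

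\item\label{M2} There is an absolute constant $C$ such that
\[
\frac1{\ell(u)}\leq\cn(u)\leq\frac{C}{\ell(u)}
\]
in every $PU(n)$ and in the projective unitary group of every II$_1$ factor with separable predual (Corollary \ref{cover} and Theorem \ref{factor}). The same holds in all compact simple Lie groups, with the length taken in the adjoint representation (Theorem \ref{Lie}).

\item\label{M3} The normal subgroups of an ultraproduct of the groups $PU(n)$ are exactly the subgroups lying between two explicit groups $N_0(\cI)\subset N_1(\cI)$ attached to an ideal $\cI$ of decreasing sequences (Theorem \ref{normal}). They do not form a distributive lattice (Example \ref{harmonic}).
\end{enumerate}

Some comments on the results and their sources are in order.

The first condition in \eqref{M1} is a form of the uniform submajorization of Kalton and Sukochev \cite{KS08}. For bounded $k$, the second is a relative of the Ces\`aro mean criterion for sums of commutators, due to Kalton \cite{Kal89} and to Dykema, Figiel, Weiss and Wodzicki \cite{DFWW04}, and we borrow the use of dyadic blocks from that theory. The main work is to show that these two conditions are sufficient with a number of factors \emph{linear} in $k$. This is what gives \eqref{M2} for matrices.

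Since our conjugates are not free, the theorems of \cite{AH17} cannot be quoted, but the steps of their scheme have loose analogues here. The lift to an additive problem, which in \cite{AH17} rests on the work of Anshelevich and Arizmendi \cite{AA17}, is supplied here by Thompson's exponential formula. The power in \eqref{AH} resembles the integer $m$, and the centering resembles the second condition in \eqref{M1}.

We prove \eqref{M1} only for matrices. For II$_1$ factors, \eqref{M2} is obtained by running the two halves of $u$ separately until $\ell$ is of order one, and then applying \eqref{DT}. No attempt is made to optimize constants.

\subsection{Organization of the paper}

Section \ref{S2} fixes notation and recalls the tools we quote. Section \ref{S3} contains estimates that are known or easy. The theorem on word lengths is stated in Section \ref{S4}, where the lower bound is proved. Covering numbers are treated in Section \ref{S5}. The construction behind the upper bound is longer and is postponed to Section \ref{S6}. Section \ref{S7} deals with normal subgroups.

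\section{Preliminaries}\label{S2}

\subsection{Notation}
\begin{enumerate}
\item $\T$: the unit circle. Distances between eigenvalues are measured along $\T$.
\item $M$: either $M_n(\C)$ with $n\geq2$, or a II$_1$ factor with separable predual. Its normalized trace is $\tau$, and $\|a\|_1=\tau(|a|)$.
\item $\|v\|_u$, $\cn(u)$: for unitaries $u,v\in M$, these are computed in $U(M)/\T$.
\item An \emph{eigenvalue function} of a Hermitian $n\times n$ matrix: a list $y=(y_1,\dots,y_n)$ of its eigenvalues with $|y_1|\geq\dots\geq|y_n|$, identified with the function $y(t)=y_{\lceil t\rceil}$ on $(0,n]$. Ties may be ordered arbitrarily.
\item $e^{\ii y}$, for $y\in\R^n$: the matrix $\diag(e^{\ii y_1},\dots,e^{\ii y_n})$.
\item $\delta_1,\dots,\delta_n$: the standard basis of $\R^n$. The indicator vector of $B\subset\{1,\dots,n\}$ is $\Ind_B$, and $\Ind=(1,\dots,1)$.
\end{enumerate}

\subsection{Logarithms of unitary matrices}

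A Hermitian matrix $Y$ is called a \emph{logarithm} of $v\in U(n)$ if $v=\lambda e^{\ii Y}$ for some $\lambda\in\T$. No bound on $\|Y\|$ is imposed.

For the generator $u$ we need a particular logarithm. From the list of eigenvalues of $u$, remove two at maximal distance from each other, and repeat until at most one is left. Let
\[
\gamma_1\geq\gamma_2\geq\dots\geq\gamma_{\lfloor n/2\rfloor}
\]
be the distances within the successive pairs. Let $\lambda_0$ be the remaining eigenvalue if $n$ is odd, and a member of the last pair if $n$ is even. The Hermitian matrix $X$ with spectrum in $(-\pi,\pi]$ and $u=\lambda_0e^{\ii X}$ is called a \emph{centered logarithm} of $u$. The choices made in this procedure will not matter.

After $h-1$ pairs are removed, the remaining eigenvalues include $\lambda_0$ and form a set of diameter $\gamma_h$. Hence an eigenvalue function $x$ of $X$ satisfies
\begin{equation}\label{gap}
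|x_{2h-1}|\leq\gamma_h,\qquad 1\leq h\leq n/2.
\end{equation}

\subsection{The exponential formula}

For a certain class of distributions, the exponential map carries sums of free selfadjoint variables to products of free unitaries \cite{AA17}. Without freeness, the following statement takes its place. Thompson \cite{Tho86} derived it from Horn's conjecture, which was later proved in \cite{Kly98,KT99}; see \cite{ALV12} for the history.

\begin{thm}[Thompson]\label{Thompson}
For Hermitian $n\times n$ matrices $X_1,X_2$ there are unitary conjugates $X_1',X_2'$ of them such that $e^{\ii X_1}e^{\ii X_2}=e^{\ii(X_1'+X_2')}$.
\end{thm}

By induction, the same holds for any number of factors.

\subsection{Generalized singular values}

To allow ranks that are not integers, we regard matrices as elements of the algebra $M_n(\C)\otimes L^\infty(0,1)$, with the trace $\Tr\otimes\int$, still denoted by $\Tr$. Let $\mu_t$ be the generalized singular values in this algebra. We use two standard facts \cite{FK86}:
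\begin{align}
&\mu_{t+s}(A+H)\leq\mu_t(A)\quad\text{if the support of $H$ has trace at most $s$},\label{rank}\\
&\int_0^s\mu_t(A+B)\,dt\leq\int_0^s\mu_t(A)\,dt+\int_0^s\mu_t(B)\,dt.\label{KyFan}
\end{align}
Let $Y$ be a Hermitian matrix with eigenvalue function $y$, so that $\mu_t(Y)=|y(t)|$ almost everywhere. Subdividing the eigenvectors of $Y$ in order, we obtain increasing projections $P^Y_b$, $0\leq b\leq n$, which commute with $Y$ and satisfy
\[
\Tr P^Y_b=b,\qquad \Tr(YP^Y_b)=\int_0^by,\qquad \mu_t\big(Y(1-P^Y_b)\big)=|y(b+t)|\quad\text{a.e.},
\]
where $y$ is extended by zero. In particular $\|Y(1-P^Y_b)\|\leq|y(b)|$ for $b>0$.

\section{Easy or known estimates}\label{S3}

\subsection{The lower bound for covering numbers}

The function $\ell$ is invariant under conjugation and inversion, it is at most $2$, and $\ell(uv)\leq\ell(u)+\ell(v)$. A unitary $v$ of trace zero has $\ell(v)\geq1$. Therefore
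\begin{equation}\label{lower}
\cn(u)\geq1/\ell(u).
\end{equation}

\subsection{Commutators in dimension two}

The following device is standard in this subject; see \cite{NS12,ST14,DT19}.

\begin{lem}\label{pairs}
Let $u\in U(n)$, and let $0\leq\beta_h\leq\gamma_h$ for $1\leq h\leq n/2$. A unitary whose eigenvalues are $e^{\pm\ii\beta_h}$, together with $1$ if $n$ is odd, is a product of a conjugate of $u$ and a conjugate of $u^{-1}$.
\end{lem}
\begin{proof}
Let $D\in U(2)$ be diagonal, with eigenvalues at distance $\gamma$. For $g\in SU(2)$ the commutator $DgD^{-1}g^{-1}$ lies in $SU(2)$. Its trace is $2$ if $g=1$, and $2\cos\gamma$ if $g$ interchanges the coordinate axes. By connectedness it can be given the eigenvalues $e^{\pm\ii\beta}$ for any $\beta\in[0,\gamma]$. Apply this to each pair of eigenvalues of $u$, and then conjugate.
\end{proof}

\subsection{Sums of Hermitian matrices}

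The first inequality below is as in \cite{KS08}. The second is a version, with attention to the number of summands, of the approximate additivity of truncated traces used in \cite{Kal89,DFWW04}.

\begin{lem}\label{sums}
Let $f$ be non-increasing on $(0,n]$, and let $X_1,\dots,X_K$ be Hermitian matrices with eigenvalue functions satisfying $|x^{(r)}|\leq f$. Let $y$ be an eigenvalue function of $Y=X_1+\dots+X_K$. Then
\begin{align}
\int_{Ka}^b|y|&\leq K\int_a^bf, &&0\leq Ka\leq b\leq n,\label{sum1}\\
\left|\int_0^by-\sum_{r=1}^K\int_0^bx^{(r)}\right|&\leq6K\int_{b/2K}^bf, &&0\leq b\leq n.\label{sum2}
\end{align}
\end{lem}
\begin{proof}
The support of $H=\sum_rX_rP^{X_r}_a$ has trace at most $Ka$. By \eqref{rank} and \eqref{KyFan},
\[
\int_{Ka}^b|y|\leq\int_0^{b-Ka}\mu_t(Y-H)\,dt\leq K\int_0^{b-Ka}f(a+t)\,dt,
\]
which gives \eqref{sum1}.

For \eqref{sum2}, let $b>0$, take $a=b/2K$ and put $w=\int_a^bf$. Note that $w\geq bf(b)/2$. Write $Y=H+H'+H''$, where
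\[
H'=\sum_rX_r(P^{X_r}_b-P^{X_r}_a),\qquad H''=\sum_rX_r(1-P^{X_r}_b).
\]
Let $P=P^Y_b$, and let $Q$ be the supremum of $P$ and the support of $H$. Then $\Tr(Q-P)\leq b/2$ and $\Tr(HQ)=\Tr H$. We have the four estimates
\begin{align*}
&|\Tr(YQ)-\Tr(YP)|\leq\frac b2|y(b)|\leq\int_{b/2}^b|y|\leq Kw, &&|\Tr(H'Q)|\leq Kw,\\
&|\Tr(H''Q)|\leq\frac{3b}2Kf(b)\leq3Kw, &&\Big|\Tr H-\sum_r\int_0^bx^{(r)}\Big|\leq Kw,
\end{align*}
where \eqref{sum1} was used in the first. Since $\Tr(YP)=\int_0^by$, adding them gives \eqref{sum2}.
\end{proof}

\section{Word lengths in $PU(n)$}\label{S4}

\begin{defi}
Let $x,y$ be eigenvalue functions and let $k\geq1$ be an integer. We say that $y$ is \emph{$k$-dominated} by $x$ if the \emph{scale condition}
\begin{equation}\label{S}
\int_{ka}^b|y|\leq k\int_a^b|x|,\qquad0\leq ka\leq b\leq n,
\end{equation}
holds, and there is an integer $m$ with $|m|\leq k$ for which the \emph{centering condition}
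\begin{equation}\label{C}
\left|\int_0^by-m\int_0^bx\right|\leq k\int_{b/k}^b|x|,\qquad0\leq b\leq n,
\end{equation}
holds.
\end{defi}

Both conditions become weaker as $k$ grows. Only the second one sees the signs of the eigenvalues.

\begin{thm}\label{main}
Let $u,v\in U(n)$ be non-scalar, and let $x$ be an eigenvalue function of a centered logarithm of $u$. Let $\kappa$ be the least $k$ such that some logarithm of $v$ has an eigenvalue function which is $k$-dominated by $x$. Then
\[
\frac\kappa6\leq\|v\|_u\leq14000\,\kappa.
\]
\end{thm}

The upper bound is contained in the next statement, whose proof occupies Section \ref{S6}.

\begin{prop}\label{construct}
Let $u$ and $x$ be as above, and let $y$ be $k$-dominated by $x$, with the integer $m$. Put $c=n^{-1}\sum_j(y_j-mx_j)$. Then $e^{-\ii c}e^{\ii y}$ is a product of at most $14000k$ conjugates of $e^{\ii x}$ and $e^{-\ii x}$. If $m=0$, the two kinds of factors occur equally often, so they may be replaced by conjugates of $u$ and $u^{-1}$.
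\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove the lower bound. Let $X$ be the centered logarithm, and suppose that $v$ is a scalar multiple of a product of $K$ conjugates of $u^{\pm1}$, with exponents $\ep_1,\dots,\ep_K$. By Theorem \ref{Thompson}, $v$ has a logarithm $Y=\sum_r\ep_rX_r$ in which each $X_r$ is conjugate to $X$. Apply Lemma \ref{sums} with $f=|x|$ and $x^{(r)}=\ep_rx$. It gives \eqref{S} and \eqref{C} with $k=6K$ and $m=\sum_r\ep_r$.
\end{proof}

\begin{rem}
For a profile of index $1$, such as $|x_j|=\ep/j$, the right side of \eqref{C} is of order $\ep k\log k$ when $b\geq k\geq2$. This is the order of the centering in the limit theorem for $k$ summands with a one-sided tail of index $1$.
\end{rem}

\begin{prob}
Does Theorem \ref{main} hold in II$_1$ factors, with exact factorizations?
\end{prob}

\section{Covering numbers}\label{S5}

\subsection{Unitary matrices}

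\begin{cor}\label{cover}
Let $u\in U(n)$ be non-scalar. Every element of $SU(n)$ is a product of at most $C_1/\ell(u)$ conjugates of $u^{\pm1}$ in $U(n)$, where $C_1=168000$. In particular,\[
1/\ell(u)\leq\cn(u)\leq C_1/\ell(u).
\]
\end{cor}
\begin{proof}
Write $\ell=\ell(u)$. Since $|e^{\ii\theta}-1|\leq|\theta|$, we have $\int_0^n|x|\geq n\ell$. As $|x|$ is non-increasing, $\int_0^b|x|\geq b\ell$ for all $b\leq n$. Let $k=\lceil3\pi/\ell\rceil\leq12/\ell$. For $0\leq ka\leq b\leq n$, the bound $|x|\leq\pi$ gives
\[
k\int_a^b|x|\geq k\ell b-\pi ka\geq2\pi b.
\]
Hence every eigenvalue function with $|y|\leq2\pi$ is $k$-dominated by $x$, with $m=0$.

Every element of $SU(n)$ is conjugate to $e^{\ii y}$ with $|y|\leq2\pi$ and $\sum_jy_j=0$. Indeed, if its principal arguments add up to $2\pi N$ with $N>0$, subtract $2\pi$ from $N$ of the positive ones; the case $N<0$ is symmetric. Now apply Proposition \ref{construct}, with $c=0$, and \eqref{lower}.
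\end{proof}

\subsection{Compact simple Lie groups}

Let $G$ be a compact connected simple Lie group with trivial center, and put
\[
\ell_G(g)=\|\Ad g-1\|_1,
\]
the normalized trace norm on the complexified Lie algebra.

\begin{thm}\label{Lie}
There is an absolute constant $C$ such that, for all such $G$ and all $g\neq1$,
\[
1/\ell_G(g)\leq\cn(g)\leq C/\ell_G(g).
\]
\end{thm}
\begin{proof}
The character of $\Ad$ has mean zero on $G$, so $\ell_G$ takes a value at least $1$. The lower bound follows by subadditivity.

Let $r$ be the rank. We may assume that $g$ lies in a fixed maximal torus $T$, so that
\begin{equation}\label{roots}
\ell_G(g)\dim G=\sum_{\alpha}|\alpha(g)-1|,
\end{equation}
the sum being over the roots. Fix a root with $\alpha(g)\neq1$. The element $g$ acts on the corresponding copy of $SU(2)$ or $SO(3)$ as conjugation by a diagonal matrix with eigenvalue ratio $\alpha(g)$. By the proof of Lemma \ref{pairs}, every element of the coroot circle is a product of $2\lceil\pi/|\alpha(g)-1|\rceil$ conjugates of $g^{\pm1}$. The Weyl group acts irreducibly, so $T$ is the product of $r$ conjugates of this circle. Thus
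\begin{equation}\label{oneroot}
\cn(g)\leq11r/|\alpha(g)-1|.
\end{equation}
By \eqref{roots}, some root has $|\alpha(g)-1|\geq\ell_G(g)$. This settles the case $r\leq8$.

For $G=PU(n)$ and $g$ represented by $u$, \eqref{roots} and the triangle inequality give $\ell_G(g)\leq2\ell(u)$, and Corollary \ref{cover} applies.

There remain the types $B_r,C_r,D_r$ with $r\geq9$. Here $G$ is a quotient of $SO(2r+1)$, $Sp(r)$ or $SO(2r)$. Each of these contains $U(r)$ with the same maximal torus, and we lift $g$ to $\diag(u_1,\dots,u_r)\in U(r)$. The roots are $(u_iu_j)^{\pm1}$ and $(u_i/u_j)^{\pm1}$ for $i<j$, and at most $2r$ others. Also $\dim G\geq r^2$.

If the other roots contribute at least half of \eqref{roots}, one of them has $|\alpha(g)-1|\geq r\ell_G(g)/4$, and \eqref{oneroot} suffices. Otherwise
\[
\sum_{i<j}\big(|u_i-u_j|+|u_i-\bar u_j|\big)\geq r^2\ell_G(g)/4.
\]
Replacing an even number of the $u_i$ by their complex conjugates does not change the conjugacy class in $G$. Averaging over all such replacements, we find one, say $u'$, with
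\[
r^2\ell_G(g)/8\leq\sum_{i<j}|u_i'-u_j'|\leq r^2\ell(u').
\]
By Corollary \ref{cover}, every element of $SU(r)$ is a product of at most $8C_1/\ell_G(g)$ conjugates of $(u')^{\pm1}$. Finally, the diagonal torus of $SU(r)$ and its image under conjugation of two coordinates are distinct subtori of codimension one. Their product is therefore the whole maximal torus.
\end{proof}

\subsection{II$_1$ factors}

Let $M$ be a II$_1$ factor with separable predual. From \cite{DT19} we use only the following consequence of \eqref{DT}: there is an absolute constant $C_0$ such that
\begin{equation}\label{macro}
\cn(w)\leq C_0\quad\text{whenever}\quad\ell(w)\geq1/4.
\end{equation}

The first moment of a multiplicative free convolution is the product of the first moments. This property of free conjugates can be imitated approximately inside $M$.

\begin{lem}\label{moment}
For unitaries $v,w$ in a II$_1$ factor and $\ep>0$, there is a unitary $g$ with $|\tau(v\,gwg^*)-\tau(v)\tau(w)|<\ep$.
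\end{lem}
\begin{proof}
For $N$ large, approximate $v$ and $w$ within $\ep/4$ in $\|\cdot\|_1$ by unitaries $v'=\sum_iv_ip_i$ and $w'=\sum_jw_jq_j$. Here $(p_i)$ and $(q_j)$ are partitions of unity into $N$ projections of trace $1/N$. Complete $(p_i)$ to a system of matrix units, and let $(f_j)$ be the projections onto the corresponding Fourier basis, so that $\tau(p_if_j)=N^{-2}$. Choose $g$ with $gq_jg^*=f_j$. Then $\tau(v'gw'g^*)=\tau(v')\tau(w')$.
\end{proof}

\begin{thm}\label{factor}
For every non-scalar unitary $u\in M$,
\[
1/\ell(u)\leq\cn(u)\leq10C_0/\ell(u).
\]
\end{thm}
\begin{proof}
By \eqref{lower} and \eqref{macro}, it suffices to find a product $w$ of at most $10/\ell(u)$ conjugates of $u$ with $\ell(w)\geq1/4$.

We first split $u$ into two halves. For $\zeta\in\C$ we have ${\rm dist}(\zeta,\T)\leq\|u-\zeta\|_1$, and hence $\ell(u)\leq2\|u-\zeta\|_1$. Choose the real and imaginary parts of $\zeta$ to be medians of ${\rm Re}\,u$ and ${\rm Im}\,u$. Then one of these two operators, say $h$ with median $\eta$, satisfies $\|h-\eta\|_1\geq\ell(u)/4$. In a diffuse abelian subalgebra containing $u$, take projections $p_1+p_2=1$ of trace $1/2$ such that $h\geq\eta$ on $p_1$ and $h\leq\eta$ on $p_2$. The numbers $z_i=2\tau(up_i)$ lie in the closed unit disc, and
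\[
|z_1-z_2|\geq2\|h-\eta\|_1\geq\ell(u)/2=:\sigma.
\]

We claim that for some $k\leq\lceil4/\sigma\rceil\leq10/\ell(u)$,
\begin{equation}\label{apart}
|z_1^k-\lambda|+|z_2^k-\lambda|\geq0.6\qquad\text{for all }\lambda\in\T.
\end{equation}
If $|z_i|\leq1-\sigma/4$ for some $i$, take $k=\lceil4/\sigma\rceil$, so that $|z_i^k|\leq1/e$. Otherwise $z_1$ and $z_2$ make an angle $\varphi\in[\sigma/2,\pi]$, and we take $k=\lceil\pi/2\varphi\rceil$. Then $k\varphi\in[\pi/2,\pi]$. Every $\lambda\in\T$ thus makes an angle of at least $\pi/4$ with one of the $z_i^k$, and its distance from that point is at least $\sin(\pi/4)$. This proves \eqref{apart}.

Apply Lemma \ref{moment} repeatedly in each of the factors $p_iMp_i$. We obtain a product $w$ of $k$ conjugates of $u$, commuting with $p_1$ and $p_2$, such that $|2\tau(wp_i)-z_i^k|<0.05$ for $i=1,2$. For all $\lambda\in\T$,
\[
\|w-\lambda\|_1\geq\sum_{i=1,2}|\tau((w-\lambda)p_i)|\geq\frac{0.6-0.1}2=\frac14.\qedhere
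\]
\end{proof}

\begin{exa}
Let $U_t$ be a unitary free L\'evy process with wrapped Cauchy laws. For $t\leq1/2$ the law of $\arg U_t$ has a density comparable to $t/(t^2+\theta^2)$ on $(-\pi,\pi]$. By symmetry, $\ell(U_t)$ lies between the means of $|\sin\theta|$ and $|\theta|$, so it is of order $t\log(1/t)$. Hence
\[
\cn(U_t)\asymp\frac1{t\log(1/t)}.
\]
The bound \eqref{DT} gives only the order $1/t$. This is also the power that $U_t$ requires in order to move a distance of order one, since $(U_t)^k$ has the law of $U_{kt}$.
\end{exa}

\section{Proof of Proposition \ref{construct}}\label{S6}

By Lemma \ref{pairs}, two conjugates can move small amounts of angle between many disjoint pairs of coordinates at once. We split $y-mx$ into pieces, one for each dyadic scale of $x$. We then write every piece as a sum of such moves, and arrange all the moves into $O(k)$ rounds.

\subsection{An allocation lemma}

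Let $J,L\geq0$ be integers and let $r_0,\dots,r_J\geq0$. Put $R_s=r_0+\dots+r_s$, with $R_s=0$ for $s<0$.

\begin{lem}\label{alloc}
\begin{enumerate}[\rm(1)]
\item\label{A1} Suppose that $\eta_0,\dots,\eta_J\geq0$ satisfy $\sum_{s=p}^q\eta_s\leq R_q-R_{p-L-1}$ for $0\leq p\leq q\leq J$. Then there are $\theta_{is}\geq0$ $(0\leq i,s\leq J)$, vanishing unless $i\leq s\leq i+L$, such that
\[
\sum_i\theta_{is}=\eta_s,\qquad\sum_s\theta_{is}\leq r_i.
\]
\item\label{A2} Suppose that $F_{-1}=0$, and that $F_0,\dots,F_J\in\R$ satisfy $|F_s-F_{s-1}|\leq r_s$ and $|F_s|\leq R_s-R_{s-L-1}$. Then there are $d_{is}\in\R$ $(0\leq i\leq J$, $0\leq s\leq J+1)$, vanishing unless $i\leq s\leq i+L+1$, such that
\[
\sum_sd_{is}=0,\qquad\sum_s|d_{is}|\leq4r_i,\qquad\sum_id_{is}=F_s-F_{s-1}\quad(s\leq J).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta_i=(R_{i-1},R_i]$, an interval of length $r_i$.

\eqref{A1} Put
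\[
D_s=\max_{0\leq p\leq s}\,(R_{p-L-1}+\eta_p+\dots+\eta_s).
\]
Then $D_s\leq R_s$ by assumption. By definition, $D_s-\eta_s\geq R_{s-L-1}$, and $D_s-\eta_s\geq D_{s-1}$ for $s\geq1$. The intervals $(D_s-\eta_s,D_s]$ are therefore disjoint, and the $s$-th is contained in $(R_{s-L-1},R_s]$. Let $\theta_{is}$ be the length of its intersection with $\Delta_i$.

\eqref{A2} The positive and negative parts of $F$ satisfy the same assumptions as $F$. It thus suffices to treat $F\geq0$ and obtain the constant $2$ in place of $4$. The sequence $E_s=R_s-F_s$ is non-decreasing, and $E_s\geq R_{s-L-1}\geq0$. For $0\leq s\leq J$, let $f_i(s)$ be the length of $\Delta_i\cap(E_s,R_s]$, and put $f_i(-1)=f_i(J+1)=0$. Then $\sum_if_i(s)=F_s$ for $s\leq J$.

The function $f_i$ vanishes for $s<i$ and for $s>i+L$. On $s\geq i$ it is non-increasing and at most $r_i$. Hence $d_{is}=f_i(s)-f_i(s-1)$ has the required properties.
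\end{proof}

\subsection{Decomposition by scales}

From now on $x,y,k,m,c$ are as in Proposition \ref{construct}. Let $L=\lceil\log_2(2k)\rceil$, so that
\[
2k\leq2^L<4k,\qquad L\leq k.
\]
Let $J$ be the largest integer with $2^{J+1}-1\leq n$. Partition $\{1,\dots,n\}$ into the blocks
\[
B_s=\{2^s,\dots,2^{s+1}-1\}\quad(0\leq s<J),\qquad B_J=\{2^J,\dots,n\}.
\]
Then $2^s\leq|B_s|\leq3\cdot2^s$. Let $b_s$ be the last element of $B_s$, and define the probability vectors
\[
e_s=\Ind_{B_s}/|B_s|\quad(0\leq s\leq J),\qquad e_{J+1}=\Ind/n.
\]
Finally, put $A_i=|x_{2^i}|$ and $\alpha_i=2^iA_i$ for $0\leq i\leq J$, and $\alpha_i=0$ for $i<0$. The sum of $|x_j|$ over $B_i$ is at most $3\alpha_i$. Since $2^{p-1}/k\geq2^{p-L}$, we get
\begin{equation}\label{window}
\int_{2^{p-1}/k}^{b_q}|x|\leq3\sum_{i=p-L}^q\alpha_i,\qquad0\leq p\leq q\leq J.
\end{equation}

\begin{lem}\label{decomp}
There are vectors $z^{(0)},\dots,z^{(J)}\in\R^n$, each with coordinate sum zero, such that
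\[
y-mx-c\Ind=\sum_{i=0}^Jz^{(i)}
\]
and, coordinatewise,
\begin{equation}\label{envelope}
|z^{(i)}|\leq\sum_{s=i}^{\min\{i+L+1,\,J+1\}}c_{is}e_s,\qquad\text{where}\quad c_{is}\geq0,\quad\sum_sc_{is}\leq126k\alpha_i.
\end{equation}
\end{lem}
\begin{proof}
We first use the scale condition. Put $\eta_s=|B_s|\,|y_{2^s}|$, so that $\eta_s\leq6\int_{2^{s-1}}^{2^s}|y|$. By \eqref{S} and \eqref{window},
\[
\sum_{s=p}^q\eta_s\leq6k\int_{2^{p-1}/k}^{2^q}|x|\leq18k\sum_{i=p-L}^q\alpha_i.
\]
Let $\theta_{is}$ be given by Lemma \ref{alloc}\eqref{A1} with $r_i=18k\alpha_i$, and define
\[
y^{(i)}=\sum_s\frac{\theta_{is}}{\eta_s}\,y\Ind_{B_s},\qquad w^{(i)}=y^{(i)}-mx\Ind_{B_i}.
\]
Products of vectors are coordinatewise here, and terms with $\eta_s=0$ are omitted. Then $\sum_iw^{(i)}=y-mx$ and
\begin{equation}\label{wbound}
|w^{(i)}|\leq\sum_s\theta_{is}e_s+3k\alpha_ie_i.
\end{equation}
The coefficients on the right add up to at most $21k\alpha_i$. So the coordinate sum $\nu_i$ of $w^{(i)}$ satisfies $|\nu_i|\leq21k\alpha_i$.

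Next we use the centering condition to cancel the sums $\nu_i$. Put $F_s=\nu_0+\dots+\nu_s$. The vector $y^{(0)}+\dots+y^{(s)}$ agrees with $y$ on $B_0\cup\dots\cup B_s$. Outside this set, only the terms with $s-L<i\leq s$ contribute to it. Hence, by \eqref{C} and \eqref{window},
\[
|F_s|\leq\left|\int_0^{b_s}y-m\int_0^{b_s}x\right|+18k\sum_{s-L<i\leq s}\alpha_i\leq21k\sum_{i=s-L}^s\alpha_i.
\]
Let $d_{is}$ be given by Lemma \ref{alloc}\eqref{A2} with $r_i=21k\alpha_i$, and set
\[
z^{(i)}=w^{(i)}-\nu_ie_i+\sum_{s=0}^{J+1}d_{is}e_s.
\]
Each $z^{(i)}$ has coordinate sum zero. We have $\sum_id_{is}=\nu_s$ for $s\leq J$, and consequently $\sum_id_{i,J+1}=-F_J=-nc$. Thus $\sum_iz^{(i)}=y-mx-c\Ind$. The bound \eqref{envelope} follows from \eqref{wbound}, with the constant $21+21+84=126$.
\end{proof}

\subsection{Scheduling the moves}

An \emph{edge of type $i$} is a vector $\beta(\delta_j-\delta_{j'})$ with $j\neq j'$ and $0<\beta\leq A_i$. Its \emph{endpoints} are $j,j'$, and its \emph{weight} is $\beta$.

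\begin{lem}\label{edges}
The vector $y-mx-c\Ind$ is the sum of a finite family of edges, in which at most $158k2^i$ edges have type $i$, and every coordinate is an endpoint of at most $766k$ edges.
\end{lem}
\begin{proof}
If $A_i=0$ then $z^{(i)}=0$, and we ignore this index. Otherwise, split the $j$-th coordinate of $z^{(i)}$ into $N_{ij}=\lceil|z^{(i)}_j|/A_i\rceil$ equal parts. This yields real numbers of modulus at most $A_i$ and with sum zero.

Order these numbers so that all partial sums lie in $[-A_i,A_i]$. This can be done by always choosing a term whose sign is opposite to that of the current sum, and any term when that sum is zero. If $\sigma_h$ is the $h$-th partial sum and the $h$-th term comes from the coordinate $j_h$, then
\[
z^{(i)}=\sum_h\sigma_h(\delta_{j_h}-\delta_{j_{h+1}}).
\]
After discarding zero terms, we have at most $\sum_jN_{ij}$ edges of type $i$, and $j$ is an endpoint of at most $2N_{ij}$ of them.

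The support of $e_s$ has fewer than $2^{s+2}$ elements, all lying in $[1,2^{s+2})$. By \eqref{envelope}, the support of $z^{(i)}$ therefore has at most $2^{i+L+3}\leq32k2^i$ elements, and
\[
\sum_jN_{ij}\leq126k2^i+32k2^i=158k2^i.
\]

Now fix $j\in B_s$. Only $e_s$ and $e_{J+1}$ are nonzero at $j$, so \eqref{envelope} gives
\[
\frac{|z^{(i)}_j|}{A_i}\leq126k\left(\frac{2^i}{2^s}\Ind_{\{s-L-1\leq i\leq s\}}+\frac{2^i}n\Ind_{\{J-L\leq i\leq J\}}\right).
\]
The sum of the right side over $i$ is at most $378k$, because $2^{J+1}-1\leq n$. At most $2L+3\leq5k$ of its terms are nonzero. Thus $\sum_iN_{ij}\leq383k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construct}]
Color the edges of Lemma \ref{edges} one at a time, subject to two rules:
\begin{itemize}
\item edges with a common endpoint receive different colors;
\item each color is given to at most $2^i$ edges of type $i$.
\end{itemize}
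At each step the first rule excludes fewer than $2\cdot766k$ colors, and the second excludes fewer than $158k$. Hence $1690k$ colors suffice.

Consider one color. Its edges have disjoint endpoints, so there are at most $n/2$ of them. Let $\beta_1\geq\beta_2\geq\cdots$ be their weights. Fewer than $2^i$ of them have type less than $i$, and the others have weight at most $A_i$. Taking $i=\lfloor\log_2j\rfloor$, we obtain
\[
\beta_j\leq A_i\leq|x_{\lceil j/2\rceil}|.
\]
Divide the edges of this color into four groups according to $j$ modulo $4$. The $h$-th edge of a group has $j\geq4h-3$, so its weight is at most $|x_{2h-1}|\leq\gamma_h$, by \eqref{gap}. If $\zeta$ is the sum of the edges in a group, Lemma \ref{pairs} shows that $e^{\ii\zeta}$ is a product of a conjugate of $e^{\ii x}$ and a conjugate of $e^{-\ii x}$.

All the matrices $e^{\ii\zeta}$ are diagonal, and their product over all groups and colors is $e^{\ii(y-mx-c\Ind)}$. Multiplying by $(e^{\ii x})^m$, we obtain $e^{-\ii c}e^{\ii y}$ with at most $8\cdot1690k+k\leq14000k$ factors. If $m=0$, the factors come in pairs with opposite exponents.
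\end{proof}

\section{Normal subgroups of ultraproducts}\label{S7}

Let $\omega$ be a free ultrafilter on $\{2,3,\dots\}$, and let $\bG=\prod_\omega PU(n)$ be the algebraic ultraproduct. A \emph{profile} is a uniformly bounded family $f=(f^{(n)})$, in which $f^{(n)}$ is a non-negative non-increasing function on $(0,n]$ that is constant on each interval $(j-1,j]$. We omit the index $n$, and statements are understood to hold for $\omega$-almost all $n$.

An \emph{ideal} is a nonempty set of profiles that is closed under sums, under passing to smaller profiles, and under the dilation $f\mapsto f(\cdot/2)$. For an ideal $\cI$ we define two subsets of $\bG$:
\begin{itemize}
\item $N_1(\cI)$ consists of the elements having a logarithm with an eigenvalue function $y$ such that $|y|\leq f$ for some $f\in\cI$;
\item $N_0(\cI)$ consists of those for which $y$ and $f$ can be chosen so that, in addition, $|\int_0^by|\leq bf(b)$ for all $b\in(0,n]$.
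\end{itemize}
In the language of \eqref{AH}, $N_1(\cI)$ prescribes the scale, and $N_0(\cI)$ requires moreover that no centering be needed.

\begin{thm}\label{normal}
For every ideal $\cI$, the sets $N_0(\cI)$ and $N_1(\cI)$ are normal subgroups of $\bG$, and $N_1(\cI)/N_0(\cI)$ is central in $\bG/N_0(\cI)$. A subgroup $N$ of $\bG$ is normal if and only if
\[
N_0(\cI)\subset N\subset N_1(\cI)
\]
for some ideal $\cI$. This ideal is unique.
\end{thm}
\begin{proof}
Both sets are invariant under conjugation and inversion. Suppose that $X_1,X_2$ have eigenvalue functions bounded in modulus by $f\in\cI$. By Theorem \ref{Thompson}, $e^{\ii X_1}e^{\ii X_2}$ has a logarithm which is a sum of conjugates of $X_1$ and $X_2$. By Weyl's inequality and \eqref{sum2}, its eigenvalue function $y$ satisfies
\[
|y(t)|\leq2f(t/2),\qquad\left|\int_0^by-\int_0^bx^{(1)}-\int_0^bx^{(2)}\right|\leq12bf(b/4).
\]
So both sets are subgroups. Taking $X_2$ conjugate to $-X_1$ and $x^{(2)}=-x^{(1)}$ shows that $[\bG,N_1(\cI)]\subset N_0(\cI)$. In particular, every intermediate subgroup is normal.

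For the converse and the uniqueness we make two observations.

(a) \emph{Let $u\in\bG$ have a centered logarithm with eigenvalue function $x$, and let $\cI_u$ be the ideal generated by $|x|$. Then $N_0(\cI_u)$ lies in the normal closure of $u$.} Indeed, an element of $N_0(\cI_u)$ has a logarithm with
\[
|y(t)|\leq C|x(t/C)|,\qquad\left|\int_0^by\right|\leq Cb\,|x(b/C)|
\]
for some integer $C\geq1$ independent of $n$. Put $k=2C^2$. A change of variables gives \eqref{S}. Condition \eqref{C} holds with $m=0$, because
\[
k\int_{b/k}^b|x|\geq k\Big(\frac bC-\frac bk\Big)|x(b/C)|\geq Cb\,|x(b/C)|.
\]
If $u$ is trivial there is nothing to prove. Otherwise Proposition \ref{construct} gives a factorization of length independent of $n$.

(b) For a profile $f$ and a constant $\ep>0$ with $\ep f\leq\pi/2$, let
\[
w_\ep(f)=\diag(e^{\ii\ep f(1)},e^{-\ii\ep f(1)},e^{\ii\ep f(2)},e^{-\ii\ep f(2)},\dots),
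\]
with a last entry $1$ if $n$ is odd. \emph{Then $w_\ep(f)\in N_0(\cI)$ whenever $f\in\cI$, and every logarithm of $w_\ep(f)$ has $|y(t/3)|\geq\ep f(t)$.} The first claim is seen from the displayed logarithm. For the second, the first $h$ pairs of eigenvalues are each at distance at least $2\ep f(h)$. In any logarithm, each such pair contributes an eigenvalue of modulus at least $\ep f(h)$. Hence $|y_h|\geq\ep f(h)$ for $h\leq n/2$, and it remains to note that $\lceil n/3\rceil\leq\lfloor n/2\rfloor$.

Now let $N$ be normal, and let $\cI$ be the ideal generated by all $\cI_u$ with $u\in N$. Clearly $N\subset N_1(\cI)$. Let $u_1,\dots,u_p\in N$ have the profiles $f_1,\dots,f_p$ as in (a). For small $\ep$, (a) and (b) show that
\[
w=w_\ep(f_1+\dots+f_p)=w_\ep(f_1)\cdots w_\ep(f_p)\in N,
\]
and $f_1+\dots+f_p\in\cI_w$ by (b). Hence $\cI$ is the union of the ideals $\cI_u$, $u\in N$, and (a) gives $N_0(\cI)\subset N$.

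Finally, if $N_0(\cI)\subset N\subset N_1(\cI)$, then (b) shows that $f\in\cI$ exactly when $w_\ep(f)\in N$ for all small $\ep$. This determines $\cI$.
\end{proof}

The central quotient need not be trivial. At index $1$ it contains a copy of $\R$, which records the centering.

\begin{exa}\label{harmonic}
Let $\cI$ be generated by $f(t)=1/(n\lceil t\rceil)$. It consists of the profiles bounded by a constant multiple of $f$. Let $D=\diag(1/(nj))_{j=1}^n$. Then $s\mapsto e^{\ii sD}$ is a homomorphism from $\R$ to $N_1(\cI)$. We claim that $e^{\ii sD}\in N_0(\cI)$ only for $s=0$.

Suppose that $e^{\ii sD}$ has a logarithm $Y$ with $|y_j|\leq C/(nj)$ and $|\Tr Y|\leq C/n$. Both $Y$ and $sD$ have norm $O(1/n)$, so for large $n$ we have $Y=sD-\theta$ with $\theta\in\R$. More than half of the diagonal entries of $Y$ are $O(n^{-2})$, and the same is true of $sD$. Hence $\theta=O(n^{-2})$, and
\[
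\Tr Y=\frac{s\log n}n+O\Big(\frac1n\Big).
\]
This forces $s=0$.

Thus the subgroups of $\R$ give a sublattice of the lattice of normal subgroups of $\bG$. The three subgroups $\Z$, $\sqrt2\,\Z$ and $(1+\sqrt2)\Z$ have pairwise trivial intersections, and any two of them generate the same group. So the lattice is not distributive, contrary to the statement in \cite{ST14}.
\end{exa}

\begin{prob}
Find the analogues of Theorems \ref{main} and \ref{normal} for the orthogonal and symplectic groups, whose spectra are symmetric.
\end{prob}

\end{document}
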